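# Divergence at an irregular singularity forces a positive density of logarithmic resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lambert and Rousseau proved that a divergent solution of the confluent hypergeometric equation forces logarithmic terms in the hypergeometric equations that unfold it. We prove a quantitative version, with a converse, for linear systems of any dimension and any Poincaré rank. The leading matrix may have repeated eigenvalues and Jordan blocks, and the unfolding need not be generic. We give a lower bound for the density of logarithmic resonances that is attained in every rank. For simple resonances, we express the divergent series exactly, up to a convergent one, as a sum of the coefficients of the logarithms.

## 1. Known results and what is new

Lambert and Rousseau [1] studied
$$x(x-\epsilon)w''+\{1-\epsilon+(a+b+1)x\}w'+ab\,w=0 .$$
They obtained the Stokes multipliers at $\epsilon=0$ as limits of monodromy coefficients. They deduced that each divergent formal solution forces logarithms at all the corresponding resonant values of $\epsilon$. Their converse requires $a,b$ to be constant.

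The strongest related results that I know are the following.

* **Rank one.** For generic unfoldings with distinct leading eigenvalues, [2] gives the analytic classification. It links divergence to logarithms "at least for the generic cases".
* **Rank $k$.** For generic unfoldings with distinct leading eigenvalues, [3, 4] give the classification and describe the monodromy by unfolded Stokes matrices. The survey [8] presents the appearance of such pathologies along sequences of parameters, called *parametric resurgence*, as a general phenomenon.
* **Repeated eigenvalues.** Klimeš treats, in rank one, a family of Okubo type [5] and the $2\times2$ Jordan block [6].
* **Saddle-nodes.** In the plane and in codimension one, a divergent centre manifold forces the resonant nodes to be non-linearizable [7, 8]; see also [9]. Generic planar unfoldings of higher codimension are classified in [10].

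In rank $k\ge2$ it is false that divergence makes all resonances logarithmic (Example A). To my knowledge, the following results are new.

1. Divergence forces logarithms along **every** branch of simple singular points, with an explicit **positive density**. This holds in any rank and for any splitting of the leading spectrum (Theorem 1). The bound is attained in every rank.
2. There is a converse that allows the coefficients to depend on the parameter (Theorem 1(b) and Corollary 3).
3. An exact formula recovers the divergent series from the logarithms (Theorem 2).
4. The qualitative statement holds for saddle-nodes of any dimension and codimension (Theorem 4).

These results count logarithmic resonances. They do not replace the classifications in [2–4].

The proofs use no sectors and no summability. We count the poles of Taylor coefficients as functions of the parameter. Applying maximum principles in a parameter to divergence problems is an idea I take from Ilyashenko and Pérez-Marco (see [11]). Coefficients with poles at resonant parameters also appear in Balser–Kostov [12]. Section 6 uses Darboux's method.

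## 2. Statements

Consider
$$P(x,t)\,\partial_xY=A(x,t)Y,\qquad Y\in\mathbb C^d, \tag{1}$$
where $P$ and $A$ are holomorphic near $(0,0)$, and $P(x,0)$ has a zero of order $k+1\ge2$ at $x=0$.

Choose any branch of zeros of $P$ that is simple for $t\neq0$. After replacing $t$ by a power of $t$, translating $x$, and absorbing a unit into $A$, this branch is $x=0$ and
$$P=xQ,\qquad Q=\prod_{l=1}^k(x-x_l(t)),\qquad p(t):=Q(0,t)\not\equiv0 .$$
The $x_l$ are Puiseux series vanishing at $0$, and need not be distinct. Put
$$q=\operatorname{ord}_0p,\qquad \nu=\max_l\operatorname{ord}_0x_l,\qquad \theta=x\partial_x .$$
Thus the nearest other singular point is at distance $\asymp|t|^\nu$. Since $q=\sum_l\operatorname{ord}_0x_l$, we have $q/k\le\nu\le q$.

Split the spectrum of $A(0,0)$ into two disjoint nonempty parts, of total multiplicities $s$ and $d-s$. A holomorphic gauge transformation that block-diagonalizes the matrix $A(x,t)$ brings (1) to the form
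$$A=\begin{pmatrix}A^{11}&PB^{12}\\ PB^{21}&A^{22}\end{pmatrix},\qquad A^{11}\text{ of size }s\times s .$$
The graph $Y^2=ZY^1$ is invariant exactly when
$$Q\,\theta Z=A^{22}Z-ZA^{11}+P\,(B^{21}-ZB^{12}Z). \tag{2}$$
This equation has a unique formal solution $Z=\sum_{m\ge1}Z_m(t)x^m$. The $Z_m$ are meromorphic on a fixed disc and holomorphic at $0$ (Section 3). We say that $Z$ *converges* if it converges as a series in $(x,t)$. The series $Z(x,0)$ is the classical formal splitting series of the irregular singularity. If it diverges, so does $Z$.

Let $\lambda_1,\dots,\lambda_s$ be the eigenvalues of $A^{11}(0,t)$, and $\lambda_{s+1},\dots,\lambda_d$ those of $A^{22}(0,t)$. The exponents at $x=0$ are $\mu_l=\lambda_l/p$. Throughout, $i\le s<j$. Fix a small $r>0$.

* A *resonance of order $n\ge1$* is a triple $(\tau,i,j)$ with $0<|\tau|<r$ and $\mu_j(\tau)-\mu_i(\tau)=n$. We then call $\tau$ *resonant*. For each large integer $n$ there are exactly $qs(d-s)$ resonances of order $n$.
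* A value $\tau$ is *logarithmic* if, for $t=\tau$, the monodromy of (1) around $x=0$ is not diagonalizable. Equivalently, the local solutions contain logarithms.
* A value $\tau$ is *obstructed* if some $Z_m$ has a pole at $\tau$.

Let $N(m)$ be the number of resonances $(\tau,i,j)$ of order at most $m$ with $\tau$ obstructed. Changing $r$ changes $N(m)$ by $O(1)$.

**Theorem 1.**

(a) *Every obstructed value is resonant and logarithmic.*

(b) *$Z$ converges if and only if only finitely many values are obstructed.*

(c) *If $Z$ diverges, then*
$$\liminf_{m\to\infty}\frac{N(m)}m\ \ge\ \nu\ \ge\ \frac qk .$$

(d) *Suppose that $Z$ diverges and that the nonzero limits among $\lim_{t\to0}|x_l(t)|/|t|^\nu$, $1\le l\le k$, are pairwise distinct. (The last condition is automatic for $k=1$.) Then $N(m)\ge\nu m-O(1)$.*

So divergence makes a proportion at least $1/(ks(d-s))$ of the resonances logarithmic.

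For the next result, let $s=1$ and assume that only one index $j=j(\tau)$ is resonant at each resonant $\tau$. This holds for small $r$ if the numbers $\lambda_j(0)-\lambda_1(0)$, $j\ge2$, have distinct arguments, and in particular if $d=2$.

Let $E=x^{\mu_1}(1+O(x))$ solve $P\partial_xE=A^{11}E$, and put
$$W=\exp\Big(\int_0^xB^{12}Z\,dx\Big)\binom1Z .$$
For nonresonant $t\ne0$, $EW$ is the Frobenius solution with exponent $\mu_1$. At $t=0$, $W(x,0)$ is the power series factor of a formal solution at the irregular point. At a resonant $\tau$ the Frobenius solution has the form
$$E(x,\tau)\,\big(U_\tau(x)+V_\tau(x)\log x\big),\qquad U_\tau(0)=e_1,$$
with $U_\tau$ and $V_\tau$ holomorphic.

**Theorem 2.** *Under these assumptions $V_\tau$ is uniquely determined, and $V_\tau\neq0$ exactly when $\tau$ is obstructed. There is a function $H$, holomorphic near $(0,0)$, such that*
$$W(x,t)=H(x,t)+\sum_{\tau}\frac{V_\tau(x)}{(\mu_{j(\tau)}-\mu_1)'(\tau)\,(\tau-t)} . \tag{3}$$
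*The sum runs over the resonant values and is finite in each degree in $x$. In particular, (3) holds at $t=0$.*

**Corollary 3.**

(i) *Suppose that $A(0,0)$ has distinct eigenvalues. Either (1) is holomorphically gauge equivalent near $(0,0)$ to a diagonal family, or Theorem 1(c) applies with $s=1$ for some eigenvalue. The second case holds whenever a Stokes matrix at $t=0$ is nontrivial. Absence of logarithms for all small $t\ne0$ along one branch of simple singular points forces their absence along all such branches.*

(ii) *Let $d=2$ and $k=1$. If $Z$ converges, only finitely many resonances are logarithmic. If $Z$ diverges, all but finitely many are.*

For the hypergeometric equation, take $Y=(w,w')$ and $t=\epsilon$. The leading eigenvalues are $0$ and $-1$, and their two orderings give the resonant sequences $\epsilon=\pm1/n$. Thus (ii) recovers the logarithm theorem of [1] for small $\epsilon$. It also gives the converse when $a,b$ depend on $\epsilon$: the criterion is convergence in both variables.

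**Theorem 4.** *Let $X_t$ be a holomorphic family of vector fields near $0\in\mathbb C^{1+d}$ with $X_t(0)=0$. Suppose that $0$ is a simple eigenvalue of $DX_0(0)$, and that its continuation $p(t)$ is not identically zero. If the formal centre manifold of the family diverges, in particular if that of $X_0$ does, then there are nonzero $\tau\to0$ for which $X_\tau$ is resonant and not formally conjugate to a diagonal linear field.*

## 3. Poles and logarithms

We choose $\rho_0$ and then $r$ so that the following hold.

* All data are holomorphic near $\{|x|\le\rho_0,\ |t|\le r\}$, and $|x_l(t)|<\rho_0$.
* On $0<|t|\le r$ we have $p\ne0$, the $\lambda_l$ are locally holomorphic, and
$$|\lambda_j-\lambda_i|\ge\delta>0,\qquad(\mu_j-\mu_i)'\ne0 . \tag{4}$$
* No $\mu_j-\mu_i$ is a positive integer on $|t|=r$.

Condition (4) can be met because $\mu_j-\mu_i$ is a Puiseux series of order exactly $-q$. The last condition excludes only countably many $r$.

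Subscripts on series denote Taylor coefficients in $x$. Write $M=A/Q$, so that (1) reads $\theta Y=MY$. Let $\Lambda(t)$ be the operator $X\mapsto M_0^{22}X-XM_0^{11}$. Its eigenvalues are the $\mu_j-\mu_i$. Put
$$\Delta_n(t)=\det\big(p\,(\Lambda-n)\big)=\prod_{i,j}(\lambda_j-\lambda_i-np).$$
This function is holomorphic on the closed disc, and $\Delta_n(0)\ne0$. By (4), its order at $\tau$ is the number of resonances $(\tau,i,j)$ of order $n$.

We have $(-n)^{-s(d-s)}\Delta_n\to p^{s(d-s)}$ uniformly. By Hurwitz's theorem there are $qs(d-s)$ resonances of each large order, and the resonant values accumulate only at $0$.

The coefficient of $x^m$ in (2) expresses $p(\Lambda-m)Z_m$ as a polynomial in $Z_1,\dots,Z_{m-1}$ with holomorphic coefficients. Hence $Z$ exists and is unique, and $Z_m$ has poles only at zeros of $\Delta_1\cdots\Delta_m$.

The next two standard lemmas hold for any holomorphic matrix function $\Lambda(t)$.

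**Lemma 5** (Briot–Bouquet). *Let $F(x,t,u)$ be holomorphic near $(0,t_0,0)$, and suppose that $\Lambda(t_0)$ has no positive integer eigenvalue. Then the formal solution $u=O(x)$ of $\theta u-\Lambda(t)u=xF(x,t,u)$ is holomorphic near $(0,t_0)$.*

*Proof.* The matrices $(n-\Lambda(t))^{-1}$ are bounded uniformly for $n\ge1$ and $t$ near $t_0$. For small $\rho$, the map $u\mapsto(\theta-\Lambda)^{-1}xF(x,t,u)$ is therefore a contraction of a small ball for the norm $\sum\|u_n\|\rho^n$. It is so uniformly in $t$, and it depends holomorphically on $t$. ∎

**Lemma 6.** *Suppose that $\Lambda(\tau)$ is diagonalizable, and that the eigenvalues of $\Lambda(t)$ are holomorphic near $\tau$ with nonzero derivatives at $\tau$. Then $(n-\Lambda(t))^{-1}$ has at most a simple pole at $\tau$.*

*Proof.* Split off holomorphically the block belonging to the eigenvalue $n$ of $\Lambda(\tau)$. On this block $\Lambda(t)-n=(t-\tau)C(t)$ with $C$ holomorphic. The eigenvalues of $C(\tau)$ are derivatives of eigenvalues of $\Lambda$, so $C(\tau)$ is invertible. ∎

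**Proof of Theorem 1(b).** After division by $Q$, equation (2) has the form in Lemma 5 near every nonresonant $t_0\neq0$. By compactness, $\|Z_m(t)\|\le C^{m}$ on $|t|=r$.

If only finitely many values are obstructed, shrink $r$ to exclude them. The maximum principle extends the bound to $|t|\le r$, so $Z$ converges. Conversely, if $Z$ converges, all the $Z_m$ are holomorphic on one disc around $0$, and only finitely many resonant values lie outside it. ∎

**Proof of Theorem 1(a).** We have seen that obstructed values are resonant. Suppose that the monodromy at $t=\tau$ is diagonalizable. We show that $\tau$ is not obstructed.

By the Poincaré–Dulac–Levelt theorem [13, §16], a holomorphic gauge transformation $G(x)=I+O(x)$ takes $\theta Y=M(x,\tau)Y$ to
$$\theta Y=\Big(S+\sum_{n\ge0}J_nx^n\Big)Y,\qquad [S,J_n]=nJ_n .$$
Here $S$ is diagonalizable, the sum is finite, and $J=\sum J_n$ is nilpotent. A fundamental solution is $x^Sx^J$. Its monodromy is the commuting product $e^{2\pi\sqrt{-1}\,S}e^{2\pi\sqrt{-1}\,J}$, so $J=0$. The $J_n$ lie in different eigenspaces of $\operatorname{ad}S$, so they all vanish.

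Apply the same $G$ for all $t$ near $\tau$. The system becomes
$$\theta\tilde Y=\big(M_0(t)+(t-\tau)\,x\,L(x,t)\big)\tilde Y,$$
with $L$ holomorphic and $M_0(\tau)=S$ diagonalizable. Its formal invariant graph $\tilde Z=O(x)$ satisfies
$$(\theta-\Lambda)\tilde Z=(t-\tau)\,x\,\big(L^{21}+L^{22}\tilde Z-\tilde ZL^{11}-\tilde ZL^{12}\tilde Z\big).$$
The operator $\Lambda(\tau)$ is diagonalizable. By (4), Lemma 6 and induction on $m$, no $\tilde Z_m$ has a pole at $\tau$. By uniqueness,
$$Z=(G^{21}+G^{22}\tilde Z)(G^{11}+G^{12}\tilde Z)^{-1}.$$
The matrix being inverted is $I+O(x)$, so no $Z_m$ has a pole at $\tau$. ∎

## 4. The order of the poles

Because (2) is nonlinear, the pole order of $Z_m$ at a fixed $\tau$ can grow with $m$. We avoid this by using Plücker coordinates.

Let $f_1,\dots,f_s$ be the columns of $\binom IZ$, and set
$$W=\exp\Big(\int_0^x\operatorname{tr}(B^{12}Z)\,dx\Big)\,f_1\wedge\dots\wedge f_s .$$
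For $s=1$ this is the series of Theorem 2. Equation (2) gives
$$P\partial_x\binom IZ=A\binom IZ-\binom IZ(A^{11}+PB^{12}Z).$$
Hence $W$ solves the *linear* system
$$Q\,\theta W=\mathcal AW,\qquad\mathcal A=A^{[s]}-\operatorname{tr}A^{11},\qquad W_0=e_1\wedge\dots\wedge e_s, \tag{5}$$
where $A^{[s]}$ is the action of $A$ on $\bigwedge^s\mathbb C^d$ as a derivation.

Each $W_m$ is a polynomial in $Z_1,\dots,Z_m$ with holomorphic coefficients. Conversely, the entries of $Z$ are, up to sign, coordinates of $W$ divided by its coordinate along $W_0$, which is $1+O(x)$. So $\tau$ is obstructed exactly when some $W_m$ has a pole at $\tau$. Lemma 5 also gives a constant $C\ge1$ with
$$\|W_m(t)\|\le C^{m+1}\qquad(|t|=r). \tag{6}$$

**Lemma 7.** *The function $\Delta_1\cdots\Delta_mW_m$ is holomorphic on $|t|\le r$. Thus the pole order of $W_m$ at $\tau$ is at most the number of resonances $(\tau,i,j)$ of order $\le m$. In particular it is at most $s(d-s)$.*

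*Proof.* The constructions of $Z$ and $W$ make sense for any formal system $\theta Y=MY$ with $M_0$ block diagonal and nonresonant, taking $B^{12}=M^{12}/x$. Let $M_0$ be block diagonal and upper triangular, with diagonal $\mu_1,\dots,\mu_d$. Regard its free entries, and all entries of $M_1,M_2,\dots$, as indeterminates. Put
$$D_m=\prod_{n=1}^m\prod_{i,j}(\mu_j-\mu_i-n).$$
By the recursion for $Z$, the rational function $W_m$ has a power of $D_m$ as a denominator.

We compute $W$ in a second way. For $i\le s$, let $x^{\mu_i}F_i(x)$ be the Frobenius solution whose leading coefficient $F_{i,0}$ is the eigenvector of $M_0$ in $e_i+\operatorname{span}(e_1,\dots,e_{i-1})$. Its other coefficients are
$$F_{i,n}=(\mu_i+n-M_0)^{-1}\sum_{a=1}^nM_aF_{i,n-a}.$$
Call a nonzero polynomial $\mu_{i'}-\mu_i-n$, with $i,i'\le s$ and $n\ge0$, an *internal factor*. By Cramer's rule, $F_{i,0},\dots,F_{i,m}$ have a common denominator of the form
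$$\prod_{n=1}^m\prod_{j>s}(\mu_j-\mu_i-n)\times(\text{a product of internal factors}).$$
Moreover,
$$W=\exp\Big(-\int_0^x\operatorname{tr}(M^{11}-M_0^{11})\frac{dx}x\Big)F_1\wedge\dots\wedge F_s .$$
Indeed, both sides solve $\theta W=(M^{[s]}-\operatorname{tr}M^{11})W$ with the same constant term, and over the field of rational functions such a solution is unique.

The exponential has polynomial Taylor coefficients. Hence $D_mW_m$ has a denominator that is a product of internal factors. It also has a power of $D_m$ as a denominator. These two denominators are coprime, so $D_mW_m$ is a polynomial.

Return to our family. For each $t$ near $\tau\ne0$, a block-diagonal unitary conjugation makes $M_0(t)$ triangular. It preserves the Euclidean norms of $W_m$ and of all the $M_n$. So $D_mW_m$ is bounded near $\tau$, and its singularity there is removable. Finally, $\Delta_1\cdots\Delta_m=p^{ms(d-s)}D_m$, and $W_m$ is holomorphic at $0$. ∎

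## 5. Proof of Theorem 1(c)

Let $\tau$ be obstructed, and let $h\ge1$ be the largest pole order at $\tau$ among the $W_m$. It is finite by Lemma 7. Put
$$R(x)=\big((t-\tau)^hW\big)\big|_{t=\tau}.$$
Then $R$ is a nonzero formal solution of $Q\theta R=\mathcal AR$ at $t=\tau$. If $n_0$ is the least order of a resonance at $\tau$, then by Lemma 7 and (4),
$$R_n=0\quad(n<n_0),\qquad n_0|p(\tau)|\ge\delta . \tag{7}$$

The key point is that a solution vanishing to such a high order cannot extend far beyond the nearest singular points.

**Lemma 8.** *There is $K>0$ such that, for every sufficiently small obstructed $\tau$, the following holds with $\rho=K|\tau|^\nu$. For all large $m$, some $n\in(m-k,m]$ satisfies $\|R_n\|\ge\rho^{-n}$.*

*Proof.* Let $\kappa\in[1,k]$ be the number of roots $x_l$ of order $\nu$. Write
$$Q/p=\prod_l(1-x/x_l)=\sum_{a=0}^kc_a(t)x^a .$$
As $t\to0$, exactly $\kappa$ of the Puiseux series $t^\nu/x_l$ have nonzero limits, and the others tend to $0$. Hence $|c_a(t)||t|^{\nu a}$ tends to a limit $\gamma_a$, with $\gamma_\kappa>0$ and $\gamma_a=0$ for $a>\kappa$.

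Let $\alpha=\sup_{|t|\le r}\sum_a\|\mathcal A_a(t)\|\rho_0^a$. Choose $K$ so large that
$$\sum_{a<\kappa}\gamma_aK^a+\frac\alpha\delta<\frac12\gamma_\kappa K^\kappa .$$
For small $\tau$ we then have $\rho<\min(1,\rho_0)$ and
$$\sum_{a\ne\kappa}|c_a(\tau)|\rho^a+\frac\alpha\delta\le\frac12|c_\kappa(\tau)|\rho^\kappa . \tag{8}$$

Put $\Phi_m=\max_{n\le m}n\|R_n\|\rho^n$. The coefficient of $x^{n+\kappa}$ in the equation for $R$ gives
$$\sum_ac_a\,(n+\kappa-a)R_{n+\kappa-a}=\frac1{p(\tau)}\sum_a\mathcal A_aR_{n+\kappa-a}.$$
By (7), $\|R_l\|\rho^l/|p(\tau)|\le\Phi_{n+\kappa}/\delta$ for every $l\le n+\kappa$. Isolate the term $a=\kappa$ on the left and multiply by $\rho^{n+\kappa}$. This gives
$$|c_\kappa|\rho^\kappa\cdot n\|R_n\|\rho^n\le\Big(\sum_{a\ne\kappa}|c_a|\rho^a+\frac\alpha\delta\Big)\Phi_{n+\kappa}.$$
By (8), it follows that $\Phi_{m+\kappa}\ge2\Phi_m$ for all $m$.

Since $R\neq0$ and $R_0=0$, for large $m$ we have $\Phi_m\ge m$ and $\Phi_m>\Phi_{m-\kappa}$. The maximum defining $\Phi_m$ is therefore attained at some $n\in(m-\kappa,m]$, and this $n$ satisfies $\|R_n\|\rho^n\ge1$. ∎

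Now assume that $Z$ diverges. By part (b), there are arbitrarily small obstructed values. Fix one, $\tau$, to which Lemma 8 applies. Define
$$b_\sigma(t)=\frac{r(t-\sigma)}{r^2-\bar\sigma t},\qquad \Pi_m=b_\tau^{\,h}\prod b_\sigma ,$$
where the product runs over the resonances $(\sigma,i,j)$ of order $\le m$ with $\sigma$ obstructed and $\sigma\neq\tau$.

By Lemma 7, $\Pi_mW_n$ is holomorphic on $|t|\le r$ for all $n\le m$. Since $|\Pi_m|=1$ on $|t|=r$, the maximum principle and (6) give, at $t=\tau$,
$$\|R_n\|\,|b_\tau'(\tau)|^h\prod|b_\sigma(\tau)|\le C^{m+1}\qquad(n\le m).$$
All but finitely many resonances have $|\sigma|\le|\tau|/2$, and for these $|b_\sigma(\tau)|\ge|\tau|/(4r)$. Lemma 8 now gives, for large $m$,
$$(K|\tau|^\nu)^{-(m-k)}\le C_\tau\,C^m\Big(\frac{4r}{|\tau|}\Big)^{N(m)},$$
with $C_\tau$ independent of $m$. Therefore
$$\liminf_{m\to\infty}\frac{N(m)}m\ge\frac{\nu\log(1/|\tau|)-\log(KC)}{\log(4r/|\tau|)} .$$
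The constants $K$, $C$ and $r$ do not depend on $\tau$. Letting $\tau\to0$ through obstructed values proves (c). ∎

## 6. Proof of Theorem 1(d)

We isolate one singular term of $W$ at a nearest singular point, and then apply the argument principle in $t$.

Let $x_1,\dots,x_\kappa$ be the roots of order $\nu$. Replacing $t$ by a power of $t$ multiplies $N(m)$ and $\nu$ by the same integer. We may therefore assume that, for $l\le\kappa$, the root $x_l(t)$ and the eigenvalues of $\mathcal A(x_l(t),t)$ are holomorphic at $0$. After relabelling and shrinking $r$, the hypothesis gives
$$|x_1|<\dots<|x_\kappa|<\varrho(t):=\min(\rho_0,|x_{\kappa+1}|,\dots,|x_k|)\qquad(0<|t|\le r).$$
Also $\varrho(t)/|t|^\nu\to\infty$ as $t\to0$.

Each $x_l$ with $l\le\kappa$ is a Fuchsian singular point of (5). Its exponents are meromorphic in $t$, with poles only at $0$. Let $\mathcal E$ be the finite set consisting of all these exponents and the function $0$.

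Let $T$ be the punctured disc, with the resonant values removed, and with the points removed at which a nonconstant difference of two elements of $\mathcal E$ is an integer. The removed set is discrete, so $T$ is connected. Distinct elements of $\mathcal E+\mathbb Z$ take distinct values at every point of $T$.

**Step 1: a singular term exists.** By Lemma 5 and the linearity of (5), $W$ is holomorphic on $\{t\in T,\ |x|<|x_1(t)|\}$.

Suppose that it is holomorphic on $\{t\in T,\ |x|<|x_l(t)|\}$ for some $l\le\kappa$. Put $z=1-x/x_l$ and use the principal branch of $\log z$. Near $z=0$ we have an expansion
$$W=\sum_{\beta\in\mathcal E+\mathbb Z}\ \sum_{0\le\ell<D}w_{\beta,\ell}(t)\,z^{\beta(t)}\log^\ell z,\qquad D=\binom ds . \tag{9}$$
More precisely, locally in $t\in T$, $W$ is a finite sum of terms $z^\beta\log^\ell z$ times holomorphic functions of $(z,t)$.

This is the usual Fuchsian expansion, and it is holomorphic in $t$ for the following reason. Any two monodromy eigenvalues are either identical or everywhere distinct on $T$. So the monodromy locally has a holomorphic logarithm, with eigenvalues in $2\pi\sqrt{-1}\,\mathcal E$. Moreover, the moderate growth of solutions is locally uniform in $t$. The coefficients $w_{\beta,\ell}$ are unique, and hence single-valued on $T$.

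Call a term of (9) *singular* unless $\ell=0$ and $\beta$ is a constant in $\mathbb Z_{\ge0}$. If all singular terms vanish identically, then $W$ extends across $x_l$. It then extends to $|x|<|x_{l+1}|$ if $l<\kappa$, and to $|x|<\varrho(t)$ if $l=\kappa$.

Suppose that this happens for every $l\le\kappa$. For a small obstructed $\tau$, integration over a small circle around $\tau$ shows that
$$R(x)=\frac1{2\pi\sqrt{-1}}\oint(t-\tau)^{h-1}W(x,t)\,dt$$
is holomorphic for $|x|<2K|\tau|^\nu$. This contradicts Lemma 8. So there is a first $l\le\kappa$ at which a singular term occurs, and we fix it.

**Step 2: isolating the term.** Choose a singular term $(\beta,\ell)$ with $w_{\beta,\ell}\not\equiv0$ and with $\ell$ maximal for this $\beta$. Choose a coordinate $\varphi$ of $W$ in which its coefficient is not identically zero. Shrink $r$ so that the circle $|t|=r$ lies in $T$ and contains no zero of that coefficient.

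Put $\vartheta=z\partial_z$, and apply the following operators to $\varphi$ in turn:

1. the product of $(\vartheta-\beta')^D$ over the finitely many $\beta'\ne\beta$ that occur in (9) and satisfy $\operatorname{Re}\beta'\le\operatorname{Re}\beta+2$ somewhere on the circle;
2. $(\vartheta-\beta)^{\ell-1}$ if $\beta$ is a constant in $\mathbb Z_{\ge0}$, and $(\vartheta-\beta)^\ell$ otherwise;
3. $\partial_z^a$, for a positive integer $a>2+\max_{|t|=r}\operatorname{Re}\beta$.

The first operator removes the listed exponents and multiplies the chosen coefficient by $\prod(\beta-\beta')^D\neq0$. After the second, the part with exponent $\beta$ is a nonzero multiple of $z^\beta(\log z+\text{const})$ in the integer case, and of $z^\beta$ otherwise. In both cases the third turns this into a nonzero multiple of $z^{\beta-a}$.

With $\omega=a-\beta$, the result is
$$\psi=c(t)\,z^{-\omega(t)}+O\big(|z|^{1-\operatorname{Re}\omega(t)}\big),\qquad\operatorname{Re}\omega>2, \tag{10}$$
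where $c$ is continuous and has no zero on the circle. The estimate is uniform for $|t|=r$ and $|x|<|x_l(t)|$, because $x_l$ is the only singular point of (5) on $|x|=|x_l|$.

**Step 3: counting.** Put $X=x/x_l=1-z$ and expand $\psi=\sum\psi_m(t)X^m$. By Cauchy's formula on $|X|=1-1/m$, the remainder in (10) contributes $O(m^{\operatorname{Re}\omega-2})$ to $\psi_m$. Hence, uniformly on $|t|=r$,
$$\psi_m(t)=\frac{c(t)}{\Gamma(\omega(t))}\,m^{\omega(t)-1}\big(1+O(1/m)\big).$$
Since $\omega$ is single-valued, $m^{\omega-1}$ has winding number zero. So the winding number of $\psi_m$ along the circle is independent of $m$ for large $m$.

On the other hand, $\psi$ is obtained from $\varphi=\sum x_l^n\varphi_nX^n$ by a fixed polynomial in $\vartheta=(X-1)\partial_X$ and $\partial_X$. Its coefficients are meromorphic in $t$, with poles only at $0$. If $m_0$ is the order of this operator, then $\psi_m$ is a linear combination of the functions $x_l^n\varphi_n$ with $m\le n\le m+m_0$. The coefficients of this combination have poles only at $0$, of order bounded independently of $m$.

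Thus $\psi_m$ vanishes at $t=0$ to order at least $\nu m-O(1)$. By Lemma 7 it has at most $N(m+m_0)$ poles in the disc, counted with multiplicity. The argument principle gives $N(m+m_0)\ge\nu m-O(1)$, which proves (d). ∎

## 7. Proofs of the remaining statements

**Proof of Theorem 2.** Write $\mathcal M=\mathcal A/Q$, so that $\theta W=\mathcal MW$. Let $\tau$ be resonant of order $n$, and put $\eta=\mu_{j(\tau)}-\mu_1$. Then $n$ is a simple eigenvalue of $\mathcal M_0(\tau)$, and it is its only positive integer eigenvalue. Let $\mathsf p$ be the corresponding spectral projector.

The coefficients $W_0,\dots,W_{n-1}$ are holomorphic at $\tau$, and
$$(n-\mathcal M_0(t))W_n=g(t):=\sum_{a=1}^n\mathcal M_aW_{n-a}.$$
By Lemma 7 all poles at $\tau$ are simple. So $\operatorname{Res}_\tau W$ solves $\theta R=\mathcal M(x,\tau)R$. It is $O(x^n)$, and its $n$th coefficient is $-\mathsf p\,g(\tau)/\eta'(\tau)$.

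The pair $U=U_\tau$, $V=V_\tau$ satisfies $\theta V=\mathcal MV$ and $\theta U+V=\mathcal MU$ at $t=\tau$. In degree $0$ we get $V_0=\mathcal M_0e_1=0$. It follows that $V_a=0$ and $U_a=W_a(\tau)$ for $a<n$. In degree $n$ the equations read
$$(n-\mathcal M_0)V_n=0,\qquad(n-\mathcal M_0)U_n+V_n=g(\tau).$$
Hence $V_n=\mathsf p\,g(\tau)$. A solution that is $O(x^n)$ is determined by its $n$th coefficient, so
$$\operatorname{Res}_\tau W=-V_\tau/\eta'(\tau).$$
This proves the first two assertions.

Let $H_m$ be $W_m$ minus its finitely many principal parts in $|t|<r$. The principal parts contribute nothing to the Cauchy integral over the boundary, so
$$H_m(t)=\frac1{2\pi\sqrt{-1}}\oint_{|\sigma|=r}\frac{W_m(\sigma)}{\sigma-t}\,d\sigma .$$
By (6), $\|H_m\|\le2C^{m+1}$ on $|t|\le r/2$. Thus $H=\sum H_mx^m$ converges, and (3) follows. ∎

**Proof of Corollary 3.** (i) Take $s=1$ for each of the $d$ eigenvalues in turn. If all $d$ series converge, they define holomorphic invariant lines that are independent at $(0,0)$. These lines diagonalize (1). A diagonal family has trivial Stokes matrices and no logarithms at any simple singular point. Otherwise one of the series diverges, and Theorem 1(a) and (c) apply.

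(ii) For $d=2$, the Frobenius solution with the larger exponent has no logarithm. So by Theorem 2 a resonant value is logarithmic exactly when it is obstructed. For $k=1$ we have $\nu=q$, and there are $qm+O(1)$ resonances of order $\le m$. Now apply Theorem 1(b) and (d). ∎

**Proof of Theorem 4.** After a linear change of coordinates, holomorphic in $t$,
$$X_t=(p(t)x+g)\,\partial_x+(B(t)y+f)\cdot\partial_y,$$
where $B(0)$ is invertible and $f,g$ have order at least $2$ in $(x,y)$. The formal centre manifold $\hat y=\sum_{m\ge2}y_m(t)x^m$ solves $(px+g)\,\partial_x\hat y=B\hat y+f$. So $(mp-B)y_m$ is a polynomial in $y_2,\dots,y_{m-1}$, and this polynomial is linear in the Taylor coefficients of $(f,g)$ of degree $\le m$.

For small $t\ne0$, the substitution $\hat y=xu$ gives an equation as in Lemma 5, with $\Lambda=B/p-I$. The proof of Theorem 1(b) now shows that, if $\hat y$ diverges, the poles of the $y_m$ accumulate at $0$. At such a pole $\tau$, the matrix $B(\tau)$ has an eigenvalue $np(\tau)$ with $n\ge2$. So $X_\tau$ is resonant.

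Suppose that $\tau$ is small and that $X_\tau$ is formally conjugate to a diagonal linear field. Then $B(\tau)$ is diagonalizable. As in (4), the eigenvalues of $\Lambda$ are holomorphic near $\tau$ with nonzero derivatives.

Fix $n$. A polynomial change of coordinates, tangent to the identity and independent of $t$, makes all nonlinear terms of $X_t$ of degree $\le n$ divisible by $t-\tau$. By Lemma 6 and induction, the $n$-jet of the invariant graph has no pole at $\tau$ in the new coordinates. The $n$-jet in the old coordinates depends polynomially on it, so it has no pole either. Since $n$ is arbitrary, this contradicts the choice of $\tau$. ∎

## 8. Sharpness

**Example A: the density bound is attained for all $k$ and $q$.** Take $Q=x^k-t^q$, so that $\nu=q/k$, and consider
$$Q\theta y_1=0,\qquad Q\theta y_2=y_2+x^ky_1 .$$
The invariant graph is
$$\frac{y_2}{y_1}=-\sum_{l\ge1}\frac{k^{l-1}(l-1)!}{\prod_{a=1}^l(1+ka\,t^q)}\,x^{kl}.$$
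Passing to the block form of Section 2 only adds $x^k$ to this series. The series diverges at $t=0$.

The resonances of order $n$ are the solutions of $t^q=-1/n$. They are obstructed, and equivalently logarithmic, exactly when $k$ divides $n$. Hence $N(m)=\nu m+O(1)$, and exactly a proportion $1/k$ of the resonances is logarithmic.

For $k=q=1$, formula (3) at $t=0$ reduces, up to convergent terms, to the identity
$$\sum_{m\ge1}(m-1)!\,x^m=\sum_{n\ge1}n^{n-1}\Big(\frac x{1+nx}\Big)^n .$$
The $n$th term on the right comes from the logarithm at $t=-1/n$.

**Example B: the spectral splitting cannot be dropped.** Let $P=x(x^2-t^2)$ and consider the Lamé-type equation
$$Py''+\tfrac12(\partial_xP)\,y'=(1-x/16)\,y .$$
For $Y=(y,y')$ this has the form (1), with $A(0,0)$ nilpotent. For $t\ne0$ the exponents of the system at each of the three singular points are $0$ and $-1/2$, so there are no logarithms.

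At $t=0$, the substitution $y=x^{-1/4}v(2x^{-1/2})$ gives the modified Bessel equation of order $0$, whose formal solutions at infinity diverge. So divergence need not force logarithms when $A(0,0)$ has only one eigenvalue.

I do not know whether the bounded error in Theorem 1(d) holds without the hypothesis on the nearest roots.
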